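\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\na}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}

\title{Rigid partitions: a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is $d$-rigid if, once its vertices are placed generically in $\RR^d$,
  the lengths of its edges locally determine the placement up to congruence.
  Krivelevich, Lew and Michaeli proved that every graph with a ``$d$-rigid partition'' is $d$-rigid.
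  We give a short, self-contained proof of their theorem that uses no limits, perturbations or eigenvalues.
  The partition assigns a word to each vertex,
  reading the words in base $2$ places the vertices at integer points,
  and the rigidity matrix of this placement, with its rows rescaled,
  has the required rank already modulo $2$.
  The same words give a short proof of the quantitative form of the theorem, with the same constant.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $n\ge d+1$ vertices, where $d\ge1$.
An \defn{embedding} of $G$ is an injective map $\p:V\to\RR^d$,
and the pair $(G,\p)$ is then a \defn{$d$-dimensional framework}.
Its \defn{rigidity matrix} $\R(G,\p)$ is the $|E|\times dn$ matrix of the linear map
\[
  z\;\longmapsto\;
  \big(\langle \p(u)-\p(v),\,z(u)-z(v)\rangle\big)_{\{u,v\}\in E},
  \qquad z:V\to\RR^d.
\]
The rank of this matrix never exceeds $dn-\binom{d+1}{2}$~\cite{AR78}.
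A framework that attains this bound is \defn{infinitesimally rigid},
and $G$ is \defn{$d$-rigid} if it has such a framework.
By a theorem of Asimow and Roth~\cite{AR78},
this holds exactly when a generic framework of $G$ has no continuous motion
preserving the edge lengths other than the motions of $\RR^d$ itself.

For $d\ge3$ the main combinatorial tools for proving $d$-rigidity are sufficient conditions
(see the survey~\cite{CJJT}).
This note concerns one of them, due to Krivelevich, Lew and Michaeli~\cite{KLM23},
who applied it to highly connected, random, pseudorandom and dense graphs.

\subsection{Rigid partitions}

Let $V_1,\dots,V_{d+1}$ be pairwise disjoint, possibly empty, sets with union $V$;
we call them \defn{parts}.
Let $E_{ij}$, for $1\le i<j\le d+1$, be pairwise disjoint subsets of $E$
such that every edge of $E_{ij}$ has both ends in $V_i\cup V_j$.
The edges of $E_{ij}$ have \defn{colour} $ij$, and the remaining edges of $G$ are uncoloured.
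A \defn{monochromatic cut} of a set $U\subseteq V$, of colour $ij$,
is a splitting of $U$ into two nonempty sets
such that every coloured edge between them has colour $ij$.
The sets $V_i$ and $E_{ij}$ form a \defn{$d$-rigid partition} of $G$ if
\begin{itemize}
  \item[(R1)] each graph $G_{ij}=(V_i\cup V_j,E_{ij})$ is nonempty and connected, and
  \item[(R2)] every set of two or more vertices from the same part has a monochromatic cut.
\end{itemize}

\begin{theorem}[{Krivelevich, Lew and Michaeli~\cite[Theorem~1.1]{KLM23}}]\label{thm:main}
  If $G$ has a $d$-rigid partition, then $G$ is $d$-rigid.
\end{theorem}

In different terminology, the case $d=2$ is due to Crapo~\cite{Cra90}
and the case $d=3$ to Lindemann~\cite{Lin22}.
Lew, Nevo, Peled and Raz~\cite{LNPR23} treated the so-called strong partitions of type~I in every dimension.
The proof in~\cite{KLM23} deduces Theorem~\ref{thm:main} from a spectral inequality
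(Theorem~\ref{thm:quant} below).
It introduces limit frameworks, following Tay~\cite{Tay93},
and builds one by means of two lemmas.
It then computes an edge-indexed stiffness matrix of this limit
and bounds its eigenvalues using signed graphs, Weyl's inequality and a block decomposition.

More recently, Krivelevich, Lew and Michaeli~\cite[Section~7]{KLM26}
extended the method to partitions with more parts.
They include a short proof, by a direct analysis of infinitesimal motions,
of a version in which the edges inside the parts are discarded~\cite[Theorem~7.1]{KLM26}.
In that version (R2) plays no role, and the general case is treated separately.
They also report unpublished proofs by Kir\'aly for strong partitions, which we have not seen.

Our proof handles the edges inside the parts and the edges between them by a single formula,
\eqref{eq:p} below, which defines an infinitesimally rigid framework with integer coordinates.
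A limiting argument has to make an edge of colour $ij$ nearly parallel to a prescribed vector.
We ask instead that the edge vector, divided by a power of $2$,
be \emph{congruent} to the prescribed vector modulo $2$.
This can be arranged exactly, and the rank is then found by counting solutions over $\FF_2$.
No generalised notion of framework is needed, and there is no passage from a limit back to an embedding.

Two ingredients are borrowed.
Starting from the vertices of a simplex and separating the vertices of $G$ one cut at a time
is Tay's idea~\cite{Tay93}, carried to all dimensions in~\cite[Section~2.2]{KLM23};
Lemma~\ref{lem:words} is a purely combinatorial form of it.
Using connectivity to show that a component of a motion is constant on each colour class
is a familiar step (compare~\cite{Whi88} and~\cite[Section~7]{KLM26}).
What appears to be new is the replacement of the limit by parity,
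and the variational proof of Theorem~\ref{thm:quant}.

\paragraph{Notation and terminology}
We write $[m]=\{1,\dots,m\}$,
and $\langle\cdot,\cdot\rangle$ is the standard dot product, over $\RR$ or over $\FF_2$.
Congruences between integer vectors are taken coordinatewise.
Colours are unordered pairs, so $ij$ and $ji$ are the same colour.

\paragraph{Paper organization}
Section~\ref{sec:parity} contains the whole proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:quant} we state and prove the quantitative version.

\section{Rigidity via parity}\label{sec:parity}

\subsection{From cuts to words}

\begin{lemma}\label{lem:words}
  Given a $d$-rigid partition of $G$,
  one can assign distinct words $w_0(v)w_1(v)\cdots w_{n-1}(v)$ over the alphabet $[d+1]$
  to the vertices $v\in V$ so that the following holds.
  For every edge of colour $ij$,
  at the first position where the words of its two ends differ,
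  one has the letter $i$ and the other has the letter $j$.
\end{lemma}

\begin{proof}
  Set $w_0(v)=i$ for $v\in V_i$.
  For $k=1,\dots,n-1$ in turn, group the vertices according to the word $w_0\cdots w_{k-1}$ written so far.
  Each group lies in one part, so by (R2) each group of size at least $2$ has a monochromatic cut.
  Choose one, of colour $ij$ say, and let $w_k$ be $i$ on one side and $j$ on the other.
  A group of size $1$ receives an arbitrary letter.
  Each step splits every group of size at least $2$, so the final words are distinct.

  Consider an edge of colour $ij$ whose words first differ at position $k$.
  If $k=0$, its ends lie in different parts, and these must be $V_i$ and $V_j$.
  If $k\ge1$, it crosses a cut chosen at step $k$, and that cut must have colour $ij$.
  In both cases the two letters at position $k$ are $i$ and $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

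\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $x_1,\dots,x_d$ be the standard basis of $\ZZ^d$, and let $x_{d+1}=0$.
  Using the words from Lemma~\ref{lem:words}, define
  \begin{equation}\label{eq:p}
    \p(v)=\sum_{k=0}^{n-1}2^k\,x_{w_k(v)}.
  \end{equation}
  If the words of $u$ and $v$ first differ at position $k$,
  then $2^{-k}(\p(u)-\p(v))$ is an integer vector, and
  \begin{equation}\label{eq:cong}
    2^{-k}\big(\p(u)-\p(v)\big)\equiv x_{w_k(u)}-x_{w_k(v)}\not\equiv 0 \pmod 2.
  \end{equation}
  In particular, $\p$ is injective.
  Let $M$ be the integer matrix obtained from $\R(G,\p)$
  by keeping the rows of the coloured edges and dividing each by its own factor $2^k$.

  By \eqref{eq:cong} and Lemma~\ref{lem:words},
  a vector $z:V\to\FF_2^d$ lies in the kernel of $M$ modulo $2$ exactly when
  \[
    \langle x_i-x_j,\,z(u)\rangle=\langle x_i-x_j,\,z(v)\rangle
    \qquad\text{for all $i<j$ and all $\{u,v\}\in E_{ij}$.}
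  \]
  Since $G_{ij}$ is connected,
  $\langle x_i-x_j,z(v)\rangle$ then takes a single value $b_{ij}\in\FF_2$ on $V_i\cup V_j$.
  These $\binom{d+1}{2}$ bits determine $z$:
  if $v\in V_i$, they give the products of $z(v)$ with the $d$ vectors $x_i-x_j$, $j\ne i$,
  which form a basis of $\FF_2^d$.
  So the kernel has dimension at most $\binom{d+1}{2}$,
  and $M$ has an odd minor of order $dn-\binom{d+1}{2}$.
  An odd number is nonzero, so $\R(G,\p)$ has rank at least $dn-\binom{d+1}{2}$ over $\RR$.
  Thus $(G,\p)$ is infinitesimally rigid.
\end{proof}

\section{The quantitative version}\label{sec:quant}

\subsection{Algebraic connectivity in dimension $d$}

The \defn{stiffness matrix} $\sL(G,\p)$ of a framework
is the symmetric $dn\times dn$ matrix of the quadratic form
\[
  Q_\p(z)=\sum_{\{u,v\}\in E}
  \left\langle \frac{\p(u)-\p(v)}{\|\p(u)-\p(v)\|},\,z(u)-z(v)\right\rangle^{2},
  \qquad z:V\to\RR^d.
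\]
Write $\lambda_r$ for the $r$-th smallest eigenvalue of a symmetric matrix.
The \defn{$d$-dimensional algebraic connectivity} of Jord\'an and Tanigawa~\cite{JT22} is
\[
  \na_d(G)=\sup_{\p}\ \lambda_{\binom{d+1}{2}+1}\big(\sL(G,\p)\big),
\]
where $\p$ ranges over all embeddings in $\RR^d$.
It is positive exactly when $G$ is $d$-rigid.
For a graph $H$, let $\na(H)$ be the second smallest eigenvalue of its Laplacian,
with $\na(H)=\infty$ if $H$ has one vertex.
Every real number $\alpha\le\na(H)$ satisfies
\begin{equation}\label{eq:gap}
  \sum_{\{u,v\}\in E(H)}\big(f(u)-f(v)\big)^2\ \ge\ \alpha\sum_{v\in V(H)}f(v)^2
  \qquad\text{whenever}\quad\sum_{v\in V(H)}f(v)=0.
\end{equation}
This is the Rayleigh principle; if $H$ has one vertex, both sides are zero.

\begin{theorem}[{Krivelevich, Lew and Michaeli~\cite[Theorem~2.1]{KLM23}}]\label{thm:quant}
  Every $d$-rigid partition of $G$ satisfies
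  \[
    \na_d(G)\ge\frac12\,\min_{i<j}\ \na(G_{ij}).
  \]
\end{theorem}

The constant $1/2$ cannot be improved for $d\ge3$.
Indeed, splitting $K_{d+1}$ into single vertices gives $\na(G_{ij})=\na(K_2)=2$,
while $\na_d(K_{d+1})=1$~\cite{LNPR22}.

\subsection{Proof of Theorem~\ref{thm:quant}}

Eigenvalues cannot be read modulo $2$, so here we replace the base $2$ in \eqref{eq:p} by a small real number.
As in~\cite{LNPR23,KLM23}, the points $x_i$ will form a regular simplex.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
  Let $\alpha=\min_{i<j}\na(G_{ij})$, which is finite since $n\ge2$.
  Identify $\RR^d$ isometrically with the hyperplane $\{y\in\RR^{d+1}:\sum_i y_i=0\}$,
  and let $x_i$ be the orthogonal projection onto it of the $i$-th standard basis vector $e_i$.
  Then $x_i-x_j=e_i-e_j$, and every $y$ in the hyperplane satisfies, for each $i$,
  \begin{equation}\label{eq:simplex}
    \sum_{j\ne i}(y_i-y_j)^2=(d+1)y_i^2+\|y\|^2\ \ge\ \|y\|^2.
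  \end{equation}
  Using the words from Lemma~\ref{lem:words}, put $\p_t(v)=\sum_{k}t^k x_{w_k(v)}$.
  If the words of $u$ and $v$ first differ at position $k$,
  then $t^{-k}(\p_t(u)-\p_t(v))\to e_{w_k(u)}-e_{w_k(v)}$ as $t\to0^+$.
  Hence $\p_t$ is injective for small $t>0$,
  and the unit direction of each edge of colour $ij$ tends to $\pm(e_i-e_j)/\sqrt2$.

  For $z:V\to\RR^d$, write $f_{ij}(v)=z(v)_i-z(v)_j$ and $\|z\|^2=\sum_v\|z(v)\|^2$.
  As $t\to0^+$, the contribution of the coloured edges to $Q_{\p_t}$ converges, coefficient by coefficient, to
  \[
    Q(z)=\frac12\sum_{i<j}\ \sum_{\{u,v\}\in E_{ij}}\big(f_{ij}(u)-f_{ij}(v)\big)^2,
  \]
  and the contribution of the uncoloured edges is nonnegative.
  So, given $\eps>0$, we may fix a small $t>0$ with $Q_{\p_t}(z)\ge Q(z)-\eps\|z\|^2$ for all $z$.

  Let $W$ be the space of those $z$ for which $\sum_{v\in V_i\cup V_j}f_{ij}(v)=0$ for all $i<j$.
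  Its codimension is at most $\binom{d+1}{2}$.
  For $z\in W$, applying \eqref{eq:gap} to each $G_{ij}$ and then \eqref{eq:simplex} to each $z(v)$ gives
  \[
    Q(z)\ \ge\ \frac{\alpha}{2}\sum_{i<j}\ \sum_{v\in V_i\cup V_j}f_{ij}(v)^2
    \ =\ \frac{\alpha}{2}\sum_{i}\sum_{v\in V_i}\sum_{j\ne i}\big(z(v)_i-z(v)_j\big)^2
    \ \ge\ \frac{\alpha}{2}\,\|z\|^2.
  \]
  Thus $Q_{\p_t}(z)\ge(\alpha/2-\eps)\|z\|^2$ on $W$,
  and the Courant--Fischer theorem yields
  $\lambda_{\binom{d+1}{2}+1}(\sL(G,\p_t))\ge\alpha/2-\eps$.
  Since $\eps$ was arbitrary, $\na_d(G)\ge\alpha/2$.
\end{proof}

\end{document}
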